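\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,230mm},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{hyp}{Assumption}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of well-posedness for quadratic BSDEs with random
terminal time, and elliptic PDEs in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}
\noindent
Briand and Confortola proved that a scalar backward stochastic differential
equation (BSDE) whose generator is strictly monotone in $y$ and quadratic in
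$z$ has a unique bounded solution, for an arbitrary random terminal time. We
give a short proof of this theorem, under slightly weaker assumptions. It uses
It\^o's formula, one weakly convergent subsequence and the solvability of
Lipschitz BSDEs on a bounded interval. No earlier result on quadratic BSDEs is
needed, nor are BMO martingales, changes of measure or monotone approximations.
The estimate behind the proof also yields their theorems on differentiability
in the initial datum and on mild solutions of elliptic equations in Hilbert
spaces.

\section{Introduction}

Given a stopping time $\tau$, which may take the value $+\infty$, and a bounded
$\F_\tau$-measurable random variable $\xi$, consider the scalar equation
\begin{equation}\label{bsde}
\left\{\begin{array}{l}
\displaystyle Y_{t\wedge\tau}=Y_{T\wedge\tau}
+\int_{t\wedge\tau}^{T\wedge\tau}F(s,Y_s,Z_s)\,ds
-\int_{t\wedge\tau}^{T\wedge\tau}Z_s\,dW_s,\qquad 0\le t\le T<\infty,\\[3mm]
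Y_\tau=\xi\quad\mbox{on }\{\tau<\infty\},
\end{array}\right.
\end{equation}
driven by a cylindrical Wiener process $W$. For generators that are Lipschitz
in $z$, such equations were solved by Darling and Pardoux \cite{DP}, Briand and
Hu \cite{BH} and Royer \cite{Ro}. Briand and Confortola \cite[Theorem 3.3]{BC}
showed that \eqref{bsde} has exactly one bounded solution when $F$ is strictly
monotone in $y$ and has quadratic growth in $z$. The purpose of this note is to
simplify the proof of their theorem.

The argument of \cite{BC} has two layers. The equation is first solved on
$[0,n]$ by the theorem of Kobylanski \cite{Ko}. The horizon is then removed, as
in \cite{BH}, by linearization and a Girsanov transform, which is justified by
the theory of BMO martingales. The first layer is a substantial result by
itself. The proofs of it that we know rest on monotone approximations and a
monotone stability theorem \cite{Ko,BEK}, on a fixed point in BMO for small
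data followed by a splitting of the data \cite{Te}, or on Malliavin calculus
together with BMO estimates \cite{BE}. See \cite{FHT} for a recent survey.

We replace both layers by one limit. We cut off time and the variable $z$ at
the same level $n$, and show that a subsequence of the solutions $(Y^n,Z^n)$ of
these Lipschitz equations is Cauchy. There are two ideas. First, It\^o's
formula for $|Y-Y'|^p\exp(e^{\gamma (Y+L)})$, with $p$ large, bounds the
distance between two solutions by the $L^1$ norm of the error in the generator
(Lemma~\ref{key}). Second, the error made by truncating at levels $m\le n$ is
of size $|Z^m|^2+|Z^n|^2$, on a small set that depends only on $m$. This seems
to call for uniform integrability of $|Z^n|^2$, which is the usual difficulty.
However,
\[
|Z^m|^2+|Z^n|^2\le|Z^m-Z^n|^2+2|Z^m|\,|Z^n|.
\]
The first term on the right is absorbed by the estimate. The second is
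\emph{linear} in $|Z^n|$, so weak convergence is enough to handle it.

The first idea has a close ancestor. Kobylanski \cite{Ko}, following Barles and
Murat \cite{BM}, proves uniqueness by estimating a high power of the difference
after a change of unknown, and our weight plays the part of that change of
unknown. Exponential test functions and weak limits of $Z^n$ also appear in
\cite{Ko}, where they are combined with monotonicity of the sequence $Y^n$. The
truncation in time is that of \cite{BH}. We have not met the second idea in
the literature.

In \cite{BC} the result on \eqref{bsde} leads to a unique mild solution of
\begin{equation}\label{pde}
\mathcal Lv(x)+F(x,v(x),\nabla v(x)\sigma)=0,\qquad x\in H,
\end{equation}
where $H$ is a Hilbert space and
$\mathcal Lv=\frac12\mathrm{Tr}(\sigma\sigma^*\nabla^2v)+\langle Ax+b(x),\nabla v\rangle$.
We derive this, and the differentiability theorem on which it depends, from the
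same lemma. Here we keep the general scheme of Fuhrman and Tessitore \cite{FT2}
and Hu and Tessitore \cite{HT}. We also use the known device of bounding $Z$
independently of a truncation of the generator; see \cite{Ri,MR} and, on an
infinite horizon, \cite{LZ}. The control problem treated in \cite{BC} is not
revisited.

Section 2 fixes the notation. Section 3 contains the whole proof of the main
theorem. Sections 4 and 5 deal with the forward-backward system and with
equation \eqref{pde}.

\section{Notations}

The spaces $\Xi$ and $H$ are real separable Hilbert spaces, and $\Xi^*$ is
identified with $\Xi$. The process $W$ is a cylindrical Wiener process in
$\Xi$, and $(\F_t)$ is its augmented natural filtration. All processes are
progressively measurable. We write $\pi_n$ for the projection of $\Xi$ onto the
closed ball of radius $n$, so that $|\pi_nz|\le|z|$ and
$|\pi_nz-\pi_nz'|\le|z-z'|$. A map $\phi$ is of class $\G^1$ if it is
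continuous and G\^ateaux differentiable, and $x\mapsto\nabla\phi(x)h$ is
continuous for each $h$. The constant $c$ may change from line to line.

We work with the probability measure
\[
d\mu=e^{-t}\,dt\otimes d\mathbb P\qquad\mbox{on }[0,\infty)\times\Omega,
\]
and $\|\cdot\|$ is the norm of $L^2(\mu)$. Let $S$ be a bounded It\^o process
with drift $a$, that is, $S-\int_0^\cdot a_s\,ds$ is a continuous local
martingale. For processes $g_1,g_2\ge0$,
\begin{equation}\label{dynkin}
a-S\ge g_1-g_2\quad\Longrightarrow\quad
\E S_0+\int g_1\,d\mu\le\int g_2\,d\mu .
\end{equation}
Indeed, $e^{-t}S_t$ has drift $e^{-t}(a_t-S_t)$. Take expectations at
localizing times $\theta_k\uparrow\infty$, and use monotone convergence and
$\E[e^{-\theta_k}S_{\theta_k}]\to0$.

The only result on BSDEs that we quote is the theorem of Pardoux and Peng
\cite{PP} (see \cite{FT1} for cylindrical noise). If $G(t,y,z)$ is uniformly
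Lipschitz in $(y,z)$ and $G(\cdot,0,0)$ is bounded, then the equation
$Y_t=\int_t^TG(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s$ has a solution on $[0,T]$ with
$Y$ continuous and $\E\sup_t|Y_t|^2+\E\int_0^T|Z_s|^2ds<\infty$.

\section{Quadratic BSDEs with random terminal time}

Let $F:\Omega\times[0,\infty)\times\R\times\Xi\to\R$ be progressively
measurable for each fixed $(y,z)$.

\begin{hyp}\label{A1}
There are constants $C,C_n,K,M\ge0$ and $\lambda>0$ such that, $\mu$-a.e. and
for all $y,y',z,z'$:
\begin{enumerate}
\item $|F(t,y,z)|\le C(1+|y|+|z|^2)$;
\item $|F(t,y,z)-F(t,y,z')|\le C(1+|z|+|z'|)\,|z-z'|$;
\item $|F(t,y,z)-F(t,y',z)|\le C_n|y-y'|$ whenever $|z|\le n$, for each $n\ge1$;
\item $(y-y')(F(t,y,z)-F(t,y',z))\le-\lambda|y-y'|^2$;
\item $|F(t,0,0)|\le K$, and $\xi$ is $\F_\tau$-measurable with $|\xi|\le M$.
\end{enumerate}
\end{hyp}

In \cite{BC}, the generator is of class $\G^1$ in $(y,z)$, with
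$|\nabla_zF|\le C(1+|z|)$ and $|\nabla_yF|\le C(1+|z|)^{2\alpha}$ for some
$\alpha\in(0,1)$. These conditions imply 2 and 3, and the others are unchanged.

A \emph{solution} is a pair $(Y,Z)$ satisfying \eqref{bsde} such that $Y$ is
continuous and bounded, $\E\int_0^{t\wedge\tau}|Z_s|^2ds<\infty$ for all $t$,
and $(Y_t,Z_t)=(\xi,0)$ for $t>\tau$.

We begin with the estimate on which everything rests. For $L\ge1$, let $\B_L$
be the set of triples $(Y,Z,f)$ such that, on $[0,\infty)$,
\[
dY_t=-f_t\,dt+Z_t\,dW_t,\qquad |Y|\le L,\qquad |f|\le L(1+|Z|^2).
\]
In the lemma, $(\F_t)$ may be any filtration in which $W$ is a Wiener process.

\begin{lemma}\label{key}
Let $L\ge1$ and $\lambda>0$. There are $p>2$ and $c$, depending only on $L$ and
$\lambda$, with the following properties.

{\rm(a)} Every $(Y,Z,f)\in\B_L$ satisfies $\|Z\|\le c$.

{\rm(b)} Let $(Y,Z,f)$ and $(Y',Z',f')$ be in $\B_L$, and put $U=Y-Y'$ and
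$V=Z-Z'$. If
\begin{equation}\label{H}
U(f-f')\le-\lambda U^2+L(1+|Z|+|Z'|)\,|U|\,|V|+\rho\,|U|
\end{equation}
for some process $\rho\ge0$, then
\begin{equation}\label{est}
\E|U_0|^p+\|U\|^p+\|V\|^{2p}\le
c\,\min\Big\{\int\rho\,d\mu,\ \int\rho^p\,d\mu\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Set $N=1+|Z|^2$, $\gamma=10L$ and $\varphi=e^{\gamma(Y+L)}$, so that
$1\le\varphi\le e^{2\gamma L}$. Then $d\varphi=g\,dt+\gamma\varphi Z\,dW$, where
\begin{equation}\label{g}
g=\gamma\varphi\,(5L|Z|^2-f)\ge4L\gamma\varphi N-c_0,
\qquad c_0=5L\gamma e^{2\gamma L}.
\end{equation}
Now (a) follows from \eqref{dynkin} with $S=\varphi$.

For (b), let $a$ be the drift of the bounded process $S=|U|^pe^{\varphi}$.
Since $p>2$, we have $a=0$ where $U=0$. Where $U\ne0$, put $Q=pV/U$ and
$\bar Q=Q+\gamma\varphi Z$. It\^o's formula gives
\[
\frac aS=-p\,\frac{f-f'}{U}-\frac{|Q|^2}{2p}+g+\frac12|\bar Q|^2 .
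\]
Multiply \eqref{H} by $p/U^2$ and use $|Z'|\le|Z|+|V|\le|Z|+2L|Q|/p$ to get
\[
\frac aS+\frac{p\rho}{|U|}\ \ge\
p\lambda+g+\frac12|\bar Q|^2-L(1+2|Z|)\,|Q|-\frac{3L^2}{p}|Q|^2 .
\]
Since $|Q|\le|\bar Q|+\gamma\varphi|Z|$, we have
\[
L(1+2|Z|)\,|Q|\le\frac14|\bar Q|^2+5L^2N+3L\gamma\varphi N,
\qquad |Q|^2\le2|\bar Q|^2+2\gamma^2\varphi^2N .
\]
Together with \eqref{g}, this yields
\[
\frac aS+\frac{p\rho}{|U|}\ \ge\ (p\lambda-c_0)
+\Big(\frac14-\frac{6L^2}{p}\Big)|\bar Q|^2
+\Big(L\gamma\varphi-5L^2-\frac{6L^2\gamma^2\varphi^2}{p}\Big)N .
\]
Here $L\gamma\varphi-5L^2\ge5$ and $\varphi$ is bounded, so we can fix $p$ so
large that the right side is at least $2N$. Then
$a-S\ge NS-pe^\varphi|U|^{p-1}\rho$, whether or not $U=0$. Apply
\eqref{dynkin}, and repeat with the two triples exchanged, which leaves
\eqref{H} unchanged. With $N'=1+|Z'|^2$, we obtain
\begin{equation}\label{I}
\E|U_0|^p+\int|U|^p(N+N')\,d\mu\le cI,\qquad I=\int|U|^{p-1}\rho\,d\mu .
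\end{equation}
Next, $U^2$ has drift $|V|^2-2U(f-f')$. By \eqref{dynkin} with $S=U^2$,
H\"older's inequality and (a),
\[
\|V\|^2\le3L\int|U|(N+N')\,d\mu
\le c\Big(\int|U|^p(N+N')\,d\mu\Big)^{1/p}.
\]
So the left side of \eqref{est} is at most $cI$. Finally,
$I\le(2L)^{p-1}\int\rho\,d\mu$, which we may assume finite. H\"older's
inequality and \eqref{I} give $I\le(cI)^{1-1/p}(\int\rho^p\,d\mu)^{1/p}$, that
is, $I\le c\int\rho^p\,d\mu$.
\end{proof}

\begin{thm}\label{main}
Under Assumption \ref{A1}, equation \eqref{bsde} has a unique solution $(Y,Z)$.
It satisfies $|Y|\le\max(M,K/\lambda)$ and $\|Z\|<\infty$.
\end{thm}

\begin{proof}
{\bf Reduction to $\tau=\infty$.} The generator
\[
\widetilde F(t,y,z)=\ind_{t\le\tau}\,F(t,y,z)+\ind_{t>\tau}\,\lambda(\xi-y)
\]
satisfies Assumption \ref{A1}, with $\max(K,\lambda M)$ in place of $K$. A
solution of \eqref{bsde} clearly solves the infinite horizon equation with
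generator $\widetilde F$. Conversely, let $(Y,Z)$ solve the latter and fix $t$.
The process $\ind_{\tau\le t}\,e^{-\lambda s}(Y_s-\xi)$, $s\ge t$, is a bounded
local martingale that tends to $0$, so it vanishes. By continuity $Y=\xi$ on
$[\tau,\infty)$. Hence $Z=0$ there, and $(Y,Z)$ solves \eqref{bsde}. We may
therefore assume that $\tau=\infty$, and the bound to prove is
$|Y|\le R:=K/\lambda$.

\medskip\noindent
{\bf Existence.} (i) \emph{Approximation.} The generator $F(t,y,\pi_nz)$ is
Lipschitz, with constant $k=C(1+2n)$ in $z$. Let $(Y^n,Z^n)$ solve
\[
Y^n_t=\int_t^nf^n_s\,ds-\int_t^nZ^n_s\,dW_s,\qquad
f^n_t=F(t,Y^n_t,\pi_nZ^n_t),\qquad t\le n,
\]
and extend $(Y^n,Z^n,f^n)$ by zero after time $n$. Where $|Y^n|>R$ we have
$\mathrm{sgn}(Y^n)f^n\le K-\lambda|Y^n|+k|Z^n|\le k|Z^n|$. By It\^o's formula,
$e^{k^2t}((|Y^n_t|-R)^+)^2$ is then a submartingale on $[0,n]$. It is
nonnegative and vanishes at time $n$, so $|Y^n|\le R$.

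Thus all the triples $(Y^n,Z^n,f^n)$ lie in $\B_L$ with $L=(1+C)(1+R)$, and
$\|Z^n\|\le c$ by Lemma \ref{key}(a). From now on we restrict all indices to a
subsequence along which the real processes $|Z^n|$ converge weakly in
$L^2(\mu)$, and we call the limit $\zeta$.

\smallskip
(ii) \emph{The subsequence is Cauchy.} Let
$\Gamma_m=\{t>m\}\cup\{|Z^m|>m\}$. Then $\mu(\Gamma_m)\le e^{-m}+c/m^2$. Take
$n\ge m$, and put $U=Y^m-Y^n$ and $V=Z^m-Z^n$. Outside $\Gamma_m$ we have
\[
f^m-f^n=F(t,Y^m,\pi_nZ^m)-F(t,Y^n,\pi_nZ^n),
\]
so \eqref{H} holds there with $\rho=0$, by conditions 2 and 4. On $\Gamma_m$ we
only use $|U|\le2L$ and
\[
|f^m-f^n|\le L\big(2+|Z^m|^2+|Z^n|^2\big)
\le L\big(|Z^m|+|Z^n|\big)|V|+2L\big(1+|Z^m|\,|Z^n|\big).
\]
Hence \eqref{H} holds everywhere with
\[
\rho^{m,n}=2L\,\ind_{\Gamma_m}\big(1+\lambda+|Z^m|\,|Z^n|\big).
\]
For fixed $m$, weak convergence and the Cauchy--Schwarz inequality give
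\[
\lim_{n\to\infty}\int\rho^{m,n}\,d\mu
=2L\int_{\Gamma_m}\big(1+\lambda+|Z^m|\,\zeta\big)\,d\mu
\le c\,\mu(\Gamma_m)+c\,\|\zeta\ind_{\Gamma_m}\| .
\]
The right side tends to $0$ as $m\to\infty$, because $\zeta$ is a fixed element
of $L^2(\mu)$. By \eqref{est}, the distance
\[
d_{m,n}=|Y^m_0-Y^n_0|+\|Y^m-Y^n\|+\|Z^m-Z^n\|
\]
satisfies $\lim_m\limsup_nd_{m,n}=0$ (the $Y^n_0$ are deterministic). Since
$d_{m,m'}\le\limsup_nd_{m,n}+\limsup_nd_{m',n}$, the subsequence is Cauchy.

\smallskip
(iii) \emph{The limit is a solution.} Let $(Y,Z)$ be the limit of $(Y^n,Z^n)$
in $L^2(\mu)$. As $F$ is continuous in $(y,z)$, the processes $f^n$ converge to
$F(\cdot,Y,Z)$ in $\mu$-measure. They are dominated by $L(1+|Z^n|^2)$, which
converges in $L^1(\mu)$, so they converge in $L^1(\mu)$ too. Therefore
\[
Y^n_t=Y^n_0-\int_0^tf^n_s\,ds+\int_0^tZ^n_s\,dW_s
\]
converges in probability, uniformly on bounded intervals. The limit is a
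continuous version of $Y$, bounded by $R$, and
$dY_t=-F(t,Y_t,Z_t)\,dt+Z_t\,dW_t$.

\medskip\noindent
{\bf Uniqueness.} Two solutions belong to a common $\B_L$ with $L\ge C$, and
they satisfy \eqref{H} with $\rho=0$. They coincide by \eqref{est}.
\end{proof}

\section{The forward-backward system on infinite horizon}

We turn to the system
\begin{align}
X^x_t&=e^{tA}x+\int_0^te^{(t-s)A}b(X^x_s)\,ds+\int_0^te^{(t-s)A}\sigma\,dW_s,
\label{fwd}\\
dY^x_t&=-F(X^x_t,Y^x_t,Z^x_t)\,dt+Z^x_t\,dW_t,\qquad t\ge0,\label{bwd}
\end{align}
under the hypotheses of \cite{BC}, except that $\alpha<1$ is not required.

\begin{hyp}\label{A2}
The operator $A$ generates a strongly continuous semigroup on $H$. The operator
$\sigma:\Xi\to H$ is bounded, and the Hilbert--Schmidt norm of $e^{tA}\sigma$
is at most $ct^{-\kappa}e^{ct}$ for some $\kappa\in[0,1/2)$. The map
$b:H\to H$ is Lipschitz and of class $\G^1$, and
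$\langle Ay+\nabla b(x)y,y\rangle\le0$ for all $x\in H$ and
$y\in\mathrm{dom}(A)$.
\end{hyp}

\begin{hyp}\label{A3}
The map $F:H\times\R\times\Xi\to\R$ is of class $\G^1$. For some
$C,\alpha\ge0$ and $\lambda>0$,
\[
|F|\le C(1+|y|+|z|^2),\qquad|\nabla_xF|\le C,\qquad|\nabla_zF|\le C(1+|z|),
\]
and $-C(1+|z|)^{2\alpha}\le\nabla_yF\le-\lambda$.
\end{hyp}

The stochastic convolution in \eqref{fwd} has continuous paths \cite{DZ}, so
\eqref{fwd} is solved uniquely, path by path, by Picard iteration. The process
$X^x_{t+\cdot}$ solves the same equation with initial value $X^x_t$ and noise
$W_{t+\cdot}-W_t$. In particular $X$ is Markov. By Theorem \ref{main},
\eqref{bwd} has a unique bounded solution, and we set
\[
v(x)=Y^x_0 .
\]
We need two facts about $X$. The first is in \cite{HT}. The second is a variant
of the computation of the covariation of $w(X)$ with $W$ in \cite{FT1}. We
prove both.

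\begin{lemma}\label{flow}
Path by path, $|X^x_t-X^{x'}_t|\le|x-x'|$. If $x_k\to x$ and
$0\ne\eps_k\to0$, then $(X^{x_k+\eps_kh}_t-X^{x_k}_t)/\eps_k$ converges to the
solution of $D_t=e^{tA}h+\int_0^te^{(t-s)A}\nabla b(X^x_s)D_s\,ds$.
\end{lemma}

\begin{proof}
The difference $\Delta=X^x-X^{x'}$ is a mild solution of
$\dot\Delta=(A+B_t)\Delta$, where
$B_t=\int_0^1\nabla b(X^{x'}_t+\theta\Delta_t)\,d\theta$ is bounded and $A+B_t$
is dissipative. For large $j$ let $J=j(j-A)^{-1}$. Then $J\Delta$ is $C^1$,
with derivative $AJ\Delta+JB\Delta$, so
\[
\frac12\frac d{dt}|J\Delta|^2\le\langle JB\Delta-BJ\Delta,J\Delta\rangle .
\]
As $j\to\infty$, $J$ tends strongly to the identity, and the right side tends
to $0$, boundedly on bounded intervals. This proves the first claim. The
difference quotients solve linear equations of the same form, with uniformly
bounded operators that converge strongly to $\nabla b(X^x_t)$. Gronwall's lemma
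gives the second claim.
\end{proof}

\begin{lemma}\label{ident}
Let $w:H\to\R$ be bounded and $\ell$-Lipschitz, and suppose that
$dw(X^x_t)=-f_t\,dt+Z_t\,dW_t$ with $f$ bounded. Then $|Z|\le\ell|\sigma|$
$\mu$-a.e. If $w$ is of class $\G^1$, then $Z=\nabla w(X^x)\sigma$ $\mu$-a.e.
\end{lemma}

\begin{proof}
Fix $\eta\in\Xi$. For $s\ge t$, $r>0$ and $y\in H$, put
\[
\mathcal E^t_s=\exp\Big(\langle\eta,W_s-W_t\rangle-\tfrac12|\eta|^2(s-t)\Big),
\qquad q_r(y)=\frac1r\,\E\big[w(X^y_r)(\mathcal E^0_r-1)\big].
\]
By the Markov property and It\^o's product rule,
\[
q_r(X^x_t)=\frac1r\,\E\Big[\int_t^{t+r}\Big(\langle Z_s,\eta\rangle
+(\mathcal E^t_s-1)\big(\langle Z_s,\eta\rangle-f_s\big)\Big)ds\ \Big|\ \F_t\Big].
\]
We have $\|Z\|<\infty$ by Lemma \ref{key}(a), and
$\mathcal E^t_s\to1$ in $L^2(\Omega)$ as $s\downarrow t$. So, at every Lebesgue
point $t$ of $s\mapsto Z_s\in L^2(\Omega;\Xi)$, we get
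$q_r(X^x_t)\to\langle Z_t,\eta\rangle$ in $L^1(\Omega)$ as $r\downarrow0$.

On the other hand, the Cameron--Martin formula gives
$q_r(y)=r^{-1}\E[w(\widetilde X^y_r)-w(X^y_r)]$, where $\widetilde X^y$ solves
\eqref{fwd} with $b+\sigma\eta$ in place of $b$. Now
\[
\widetilde X^y_r-X^y_r
=\int_0^re^{(r-s)A}\big(\sigma\eta+b(\widetilde X^y_s)-b(X^y_s)\big)\,ds .
\]
By Gronwall's lemma this is $O(r)$, and hence equal to $r\sigma\eta+o(r)$,
uniformly in $\omega$. Thus $\limsup_{r\downarrow0}|q_r(y)|\le\ell|\sigma\eta|$
for every $y$. If $w$ is of class $\G^1$, the mean value formula and dominated
convergence give $q_r(y)\to\nabla w(y)\sigma\eta$. To conclude, let $\eta$ run
through a countable dense set.
\end{proof}

\begin{prop}\label{markov}
Under Assumptions \ref{A2} and \ref{A3}, $v$ is bounded and Lipschitz,
$Y^x_t=v(X^x_t)$, and $Z^x$ is bounded uniformly in $x$.
\end{prop}

\begin{proof}
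We first replace $F$ by $F(x,y,\pi_nz)$ and keep the same notation. This
generator is $C$-Lipschitz in $x$. By Theorem \ref{main}, $|Y^x|\le C/\lambda$,
so the solutions lie in a class $\B_L$, $L\ge C$, that depends neither on $n$
nor on $x$.

Fix $t\ge0$, $x,x'\in H$ and $\Lambda\in\F_t$. Let $(X',Y',Z')$ solve the
system started at $x'$ and driven by $W_{t+\cdot}-W_t$. This noise has the law
of $W$, so $Y'_0=v(x')$. By Lemma \ref{flow},
$|X^x_{t+s}-X'_s|\le|X^x_t-x'|$. In the filtration $(\F_{t+s})_{s\ge0}$, apply
Lemma \ref{key} to $\ind_\Lambda Y^x_{t+\cdot}$ and $\ind_\Lambda Y'$, with
$\rho=C\ind_\Lambda|X^x_t-x'|$. It gives
\[
\E\big[\ind_\Lambda|Y^x_t-v(x')|^p\big]\le
\ell^p\,\E\big[\ind_\Lambda|X^x_t-x'|^p\big],
\]
with $\ell$ independent of $n$. Since $\Lambda$ is arbitrary,
$|Y^x_t-v(x')|\le\ell|X^x_t-x'|$ a.s. The case $t=0$ shows that $v$ is
$\ell$-Lipschitz. Letting $x'$ run through a countable dense set, we then get
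$Y^x_t=v(X^x_t)$.

The drift of $Y^x$ is bounded, so $|Z^x|\le\ell|\sigma|$ by Lemma \ref{ident}.
For $n\ge\ell|\sigma|$ the truncation is therefore inactive, and $(Y^x,Z^x)$ is
the solution of the original equation \eqref{bwd}.
\end{proof}

\begin{thm}\label{reg}
Under Assumptions \ref{A2} and \ref{A3}, $v$ is of class $\G^1$, both $v$ and
$\nabla v$ are bounded, and $Z^x=\nabla v(X^x)\sigma$.
\end{thm}

\begin{proof}
Write $\Theta^x=(X^x,Y^x,Z^x)$. By Lemma \ref{flow} and Lemma \ref{key} with
$\rho=C|x-x'|$, the map $x\mapsto\Theta^x$ is continuous for convergence in
$\mu$-measure. Fix $x,h\in H$, take $D$ from Lemma \ref{flow}, and set
\[
\psi=\nabla_xF(\Theta^x)D,\qquad a=\nabla_yF(\Theta^x)\le-\lambda,\qquad
\beta=\nabla_zF(\Theta^x).
\]
These processes are bounded, because $D$ and $Z^x$ are. By Theorem \ref{main},
the equation
\begin{equation}\label{lin}
dU=-\big(\psi+aU+\langle\beta,V\rangle\big)\,dt+V\,dW
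\end{equation}
has a unique bounded solution. By uniqueness, $U_0$ is linear in $h$.

Let $x_k\to x$ and $0\ne\eps_k\to0$, and let $(D^k,U^k,V^k)$ be the quotient
$(\Theta^{x_k+\eps_kh}-\Theta^{x_k})/\eps_k$. Then $|U^k|\le\ell|h|$, and
$(U^k,V^k)$ solves \eqref{lin} with coefficients $\psi^k,a^k,\beta^k$. These
are obtained by averaging $\nabla F$ over the segment from $\Theta^{x_k}$ to
$\Theta^{x_k+\eps_kh}$ and replacing $D$ by $D^k$. They are uniformly bounded,
and $a^k\le-\lambda$. So, for some $L$ independent of $k$, Lemma \ref{key}
applies to $U^k$ and $U$ with
\[
\rho^k=\big|\psi^k-\psi+(a^k-a)U+\langle\beta^k-\beta,V\rangle\big|
\le c\,(1+|V|).
\]
Since $F$ is of class $\G^1$, $\rho^k\to0$ in $\mu$-measure, and hence in
$L^1(\mu)$. By \eqref{est},
\begin{equation}\label{strict}
\frac{v(x_k+\eps_kh)-v(x_k)}{\eps_k}=U^k_0\longrightarrow U_0 .
\end{equation}
Taking $x_k=x$ shows that $v$ is G\^ateaux differentiable, with
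$\nabla v(x)h=U_0$ and $|\nabla v|\le\ell$. For a general sequence $x_k\to x$,
choose $\eps_k\to0$ so that the quotient in \eqref{strict} is within $1/k$ of
$\nabla v(x_k)h$. This gives $\nabla v(x_k)h\to\nabla v(x)h$, so $v$ is of
class $\G^1$. The formula for $Z^x$ follows from Lemma \ref{ident}.
\end{proof}

\section{Mild solution of the elliptic PDE}

Let $P_t\phi(x)=\E\,\phi(X^x_t)$. We use the notion of solution of
\cite{FT2,BC}.

\begin{df}
A \emph{mild solution} of \eqref{pde} is a function $w:H\to\R$ of class $\G^1$,
with $w$ and $\nabla w$ bounded, such that for all $x\in H$ and $T\ge0$,
\begin{equation}\label{mild}
w(x)=e^{-\lambda T}P_Tw(x)+\int_0^Te^{-\lambda t}P_tg_w(x)\,dt,
\qquad g_w=F(\cdot,w,\nabla w\,\sigma)+\lambda w .
\end{equation}
\end{df}

\begin{thm}
Under Assumptions \ref{A2} and \ref{A3}, the function $v(x)=Y^x_0$ is the only
mild solution of \eqref{pde}. Moreover, $Y^x_t=v(X^x_t)$ and
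$Z^x_t=\nabla v(X^x_t)\sigma$.
\end{thm}

\begin{proof}
The regularity of $v$ and the two identities are given by Proposition
\ref{markov} and Theorem \ref{reg}. They imply
\[
d(e^{-\lambda t}Y^x_t)=-e^{-\lambda t}g_v(X^x_t)\,dt+e^{-\lambda t}Z^x_t\,dW_t ,
\]
and taking expectations gives \eqref{mild} for $v$.

Conversely, let $w$ be a mild solution. By \eqref{mild} and the Markov
property,
\[
e^{-\lambda t}w(X^x_t)+\int_0^te^{-\lambda s}g_w(X^x_s)\,ds
\]
is a bounded martingale. By the martingale representation theorem, it equals
$w(x)+\int_0^te^{-\lambda s}Z_s\,dW_s$ for some $Z$ with
$\E\int_0^t|Z_s|^2ds<\infty$ for all $t$. Hence
\[
dw(X^x_t)=-F\big(X^x_t,w(X^x_t),\nabla w(X^x_t)\sigma\big)\,dt+Z_t\,dW_t .
\]
The drift is bounded, so $Z=\nabla w(X^x)\sigma$ by Lemma \ref{ident}. Thus
$(w(X^x),Z)$ is a bounded solution of \eqref{bwd}, and $w(x)=Y^x_0$ by
Theorem~\ref{main}.
\end{proof}

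\end{document}
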